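\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A short proof of the variance asymptotics for competing random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two independent lazy random walks start from uniform positions on a finite
vertex transitive graph, and each vertex takes the color of the walk that
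reaches it first. Miller found the asymptotic variance of the number of
vertices of one color on $\Z_n^d$, $d\ge3$, confirming a conjecture of
Pemantle and Peres, and gave a formula for a general class of graphs. We give
a short proof based on an exact expression for the variance and a last exit
decomposition. The exact expression contains a term that is missing from the
published formula. It comes from the two walks discovering different vertices
at the same step. This term affects neither the growth rates nor the constants
for $d=3,4$, but it lowers the constant for $d\ge5$ and changes the constant
for the hypercube from $1/4$ to $3/16$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\CG=(V,E)$ be a finite connected vertex transitive graph with $N\geq2$
vertices. Let $X_1,X_2$ be independent lazy random walks on $\CG$ with uniform
starting points. At each integer time, each walk stays where it is with
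probability $\frac12$ and otherwise moves to a uniform neighbor. A vertex
receives color $i$ if $X_i$ is the first to visit it, and ties are settled by
independent fair coins. The set $\CA_i$ of vertices with color $i$ has mean
size $N/2$. We are interested in the variance of its size.

The model was introduced on the cycle by Gomes Jr.\ et al.~\cite{GLSH}.
Pemantle and Peres conjectured the behavior of $\var(|\CA_i|)$ on tori of
dimension at least three (see~\cite{Dicker}), and Miller~\cite{Miller} proved
their conjecture. Dey and Kim~\cite{DK} later found the same growth rates for
the variance of the vacant set, using generating functions.
Baccara~\cite{Baccara} has studied the competition on $\Z^d$ up to a fixed
time. We know of no proof of Miller's theorem other than the original one.

Our first goal is the main result of~\cite{Miller}, Theorem 1.1 there. Write
$G(y)$ for the expected number of visits to $y$ by lazy random walk on $\Z^d$
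started at $0$.

\begin{theorem}\label{thm:tori}
Let $\CG_n=\Z_n^d$ with $d\ge3$. Put $h_3(n)=n^4$, $h_4(n)=n^4\log n$ and
$h_d(n)=n^d$ for $d\ge5$. Then
\[
\lim_{n\to\infty}\frac{\var(|\CA_i|)}{h_d(n)}=\frac{\alpha_d}{4}\in(0,\infty),
\]
where
\[
\alpha_3=\frac{9}{\pi^4G(0)^2}\sum_{m\in\Z^3\setminus\{0\}}|m|^{-4},\qquad
\alpha_4=\frac{32}{\pi^2G(0)^2},
\]
and
\begin{equation}\label{eq:alpha}
\alpha_d=\frac{1}{G(0)^2}\sum_{y\in\Z^d}G(y)^2-\frac1{2G(0)}\qquad(d\ge5).
\end{equation}
Moreover, $\alpha_d\to\frac34$ as $d\to\infty$.
\end{theorem}

The constants $\alpha_3,\alpha_4$ are those of \cite[(1.3), (1.4)]{Miller},
written in the Fourier form used in~\cite{DK}. (The Brownian motion in
\cite[(1.4)]{Miller} is to be taken with the covariance $I/6$ of the lazy
walk.) The last term of \eqref{eq:alpha} does not appear in
\cite[(1.2)]{Miller}. We return to this in Example~\ref{ex:complete}.

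Theorem~\ref{thm:tori} follows from a general estimate. Let $p^t$ be the
$t$-step transition kernel, fix a vertex $o$, and let
\[
T=\min\Big\{t\ge0:\max_{x,y}|Np^t(x,y)-1|\le\tfrac14\Big\}
\]
be the uniform mixing time. We use both the truncated and the centered Green's
function,
\[
g(x,y)=\sum_{t=0}^Tp^t(x,y),\qquad
Z(x,y)=\sum_{t=0}^\infty\Big(p^t(x,y)-\frac1N\Big),
\]
and we set
\[
Z_0=Z(o,o),\qquad k(x,y)=\frac{Z(x,y)}{Z_0},\qquad
K=\sum_{x,y}k(x,y)^2,\qquad S=\sum_yg(o,y)^2 .
\]

\begin{theorem}\label{thm:green}
There are universal constants $\eta_0,C>0$ such that, whenever $T\le\eta_0N$,
\[
\Big|4\var(|\CA_i|)-K+\frac{N}{2Z_0}\Big|\le C\,TS .
\]
\end{theorem}

The general theorem of~\cite{Miller} is phrased in terms of hitting
probabilities and has the following hypotheses. We write $\tau(A)$ for the
first time $t\ge0$ at which a walk is in $A$, and $\tau(y)=\tau(\{y\})$. The
dependence of $N$, $T$ and $g$ on $n$ is suppressed.

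\begin{assumption}\label{ass}
The graphs $\CG_n$ are connected and vertex transitive, $N\to\infty$, and:
\begin{enumerate}
\item $T\to\infty$ and $T=o(N/(\log N)^2)$;
\item $\sum_{y\ne o}g(o,y)^2=o(T/\log N)$;
\item for some $r_0<1$, we have $\p_x[\tau(\{y,z\})\le T]\le r_0$ for all $n$
and all distinct $x,y,z$.
\end{enumerate}
\end{assumption}

For $c\ge2$, let
\[
f_c(x,y)=\p_x[\tau(y)\le cT],\qquad \bar f_c=\frac1N\sum_yf_c(o,y),\qquad
F_{n,c}=\sum_{x,y}\big(f_c(x,y)-\bar f_c\big)^2 .
\]

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, for each $c\ge2$ and all $n$ large enough
(depending on $c$),
\begin{equation}\label{eq:main}
\var(|\CA_i|)=\frac14F_{n,c}-\frac{N}{8g(o,o)}+O(2^{-c}T^2).
\end{equation}
The implied constant is universal.
\end{theorem}

\begin{corollary}\label{cor}
On the hypercube $\Z_2^n$, and on the Cayley graph of the symmetric group
$\mathfrak S_n$ generated by all transpositions,
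$\var(|\CA_i|)=(\frac3{16}+o(1))N$.
\end{corollary}

These two statements differ from their counterparts in~\cite{Miller}.
Theorem~1.3 there asserts that, for some $\gamma>0$,
\begin{equation}\label{eq:printed}
\var(|\CA_i|)=\big(\tfrac14+O(\Delta_n)\big)F_{n,c}+O(e^{-\gamma c}T^2),
\qquad \Delta_n=\frac{T\log N}{N}\to0,
\end{equation}
and Corollary~1.4 there, which is deduced from it, has $\frac14$ in place of
$\frac3{16}$. If $N=o(T^2)$, then \eqref{eq:main} implies \eqref{eq:printed},
even without the factor $O(\Delta_n)$. In general \eqref{eq:printed} is false,
so the correction cannot be avoided. The following example shows this by a
direct calculation.

\begin{example}\label{ex:complete}
On the complete graph, $T\sim\log_2N$ and $p^t(x,y)\le1/N$ for $x\ne y$, so
Assumption~\ref{ass} holds. The diagonal terms give
$F_{n,c}\ge(1-o(1))N$. Thus \eqref{eq:printed} would imply
$\var(|\CA_i|)\ge(\frac14-o(1))N$.

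Code the colors by $\pm1$, fix $x\ne y$, and wait until some walk enters
$\{x,y\}$. Let $D$ be the event that at this moment one walk is at $x$ and the
other is at $y$. On $D$ the two colors are opposite. Off $D$ their product has
mean zero: either one color is a fresh coin toss, or both walks are away from
the remaining vertex and, by symmetry, are equally likely to win it. A walk
outside $\{x,y\}$ steps to each of these vertices with probability
$r=1/(2N-2)$, so
\[
\p[D]=\frac2{N^2}+\Big(1-\frac2N\Big)^2\frac{2r^2}{1-(1-2r)^2}\sim\frac1{4N}.
\]
Hence $4\var(|\CA_i|)=N-N(N-1)\p[D]\sim\frac34N$, in agreement with
\eqref{eq:main}.
\end{example}

The event $D$ is left out of the expansion \cite[(5.1)--(5.2)]{Miller}. Its
probability is of order $1/N$, but there are about $N^2$ pairs $x,y$.

We now describe the proof. From~\cite{Miller} we take the idea of working with
signs and of stopping the walks at their first visit to a pair $\{x,y\}$. One
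then needs two things: the position of the walk that did not arrive, and the
chances of each walk in the race for the remaining vertex. In~\cite{Miller}
these are treated separately, using estimates for conditioned walks, an
ergodic argument, a decomposition into three time ranges and a coupling.

The simplification is that the two questions are the same. By time reversal,
the law of that position is \emph{exactly} a winning probability in a race to
$\{x,y\}$. It is therefore enough to estimate races to sets of one or two
points. The last exit decomposition does this in one computation, because it
expresses the effect of the starting point as an exact convolution. The
cancellation in the variance then comes from the fact that the rows of $Z$ sum
to zero.

The use of last exits to count newly visited sites goes back to Dvoretzky and
Erd\H{o}s~\cite{DE}. Generating function identities equivalent to
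Lemma~\ref{lem:exit} on tori are used in \cite{BH,DK}, and the symmetry in
that lemma is a variant of the symmetry of hitting times on transitive
graphs~\cite{Aldous}. Working with the centered Green's function also replaces
the local limit estimates on the torus by a sum over eigenvalues, as
in~\cite{DK}.

\subsection*{Outline}
Section~\ref{sec:apps} derives Theorem~\ref{thm:tori} and Corollary~\ref{cor}
from Theorem~\ref{thm:green}. Section~\ref{sec:prelim} contains two elementary
lemmas, and Section~\ref{sec:race} contains the estimate for races.
Theorems~\ref{thm:green} and~\ref{thm:main} are proved in
Section~\ref{sec:var}. Section~\ref{sec:questions} lists some questions.

\section{Proof of Theorem~\ref{thm:tori} and Corollary~\ref{cor}}
\label{sec:apps}

Let $\xi_1,\dots,\xi_{N-1}\in(0,1]$ be the nonzero eigenvalues of $I-p$. Since
$p$ is symmetric and $Z$ is constant on the diagonal,
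\begin{equation}\label{eq:spectral}
Z_0=\frac1N\sum_j\xi_j^{-1},\qquad Z_0^2K=\sum_j\xi_j^{-2},\qquad
|Np^t(x,y)-1|\le\sum_je^{-t\xi_j}.
\end{equation}
For the last bound, note that the largest entry in absolute value of the
positive semidefinite matrix $p^t-1/N$ is on its diagonal. We will also use
the following bound from Lemma~\ref{lem:mix}:
\begin{equation}\label{eq:TS}
TS=O\Big(\frac TN\big(Z_0^2K+T^2\big)\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tori}]
Constants in this proof may depend on $d$. The eigenvalues of $I-p$ are
$\psi(m/n)$ for $m\in\Z^d\cap(-n/2,n/2]^d$, where
\[
\psi(\theta)=\frac1d\sum_{j=1}^d\sin^2(\pi\theta_j)\ge\frac4d|\theta|^2,
\qquad\theta\in Q=[-\tfrac12,\tfrac12]^d .
\]
So \eqref{eq:spectral} gives $T=O(n^2)=o(N)$. If $d>2j$, the terms with
$0<|m|\le\varepsilon n$ contribute $O(\varepsilon^{d-2j})$ to the Riemann sum
$n^{-d}\sum_{m\ne0}\psi(m/n)^{-j}$, which therefore converges to
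$\int_Q\psi^{-j}$. The Fourier coefficients of $1/\psi$ are the numbers
$G(y)$. Hence
\[
Z_0\to\int_Q\psi^{-1}=G(0),\qquad\text{and, for $d\ge5$,}\qquad
\frac{Z_0^2K}{n^d}\to\int_Q\psi^{-2}=\sum_yG(y)^2 .
\]
For $d=3,4$, the expansion
$\psi(\theta)^{-2}=d^2\pi^{-4}|\theta|^{-4}+O(|\theta|^{-2})$ gives
\[
Z_0^2K=\frac{d^2n^4}{\pi^4}\sum_{m\ne0}|m|^{-4}+O(n^d),
\]
with $m$ in the same box. The sum converges to the full lattice sum if $d=3$,
and is asymptotic to $2\pi^2\log n$ if $d=4$.

In all cases $K-N/(2Z_0)=(\alpha_d+o(1))h_d(n)$, and $TS=o(h_d(n))$ by
\eqref{eq:TS}. Theorem~\ref{thm:green} now gives the limit. Laziness implies
$G(0)\ge2$, so $\alpha_d\ge\frac34$ for $d\ge5$.

Finally, under Lebesgue measure on $Q$, the function $\psi$ is an average of
$d$ i.i.d.\ variables with mean $\frac12$. By Jensen's inequality
$\int_Q\psi^{-3}$ is nonincreasing in $d$, and it is finite for $d=7$. The law
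of large numbers and uniform integrability give $\int_Q\psi^{-j}\to2^j$ for
$j=1,2$. Thus $\alpha_d\to1-\frac14$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The spectral gap $\min_j\xi_j$ of the lazy walk is $1/n$ on the hypercube and
$1/(n-1)$ for transpositions~\cite{DS}. By \eqref{eq:spectral},
$T=O(n\log N)$, so $T^2=o(N)$.

Let $\xi$ be chosen uniformly from the $N$ eigenvalues of $I-p$. Then
$\E(1-2\xi)^6$ is the probability that the non-lazy walk returns in six steps.
In a closed path, each coordinate or symbol that is used is used at least
twice. Such a path therefore involves at most three coordinates, or at most
six symbols, and the return probability is $O(n^{-3})$ in both cases. So
$\p[|\xi-\frac12|>\varepsilon]=O_\varepsilon(n^{-3})$, while $\xi^{-2}\le n^2$
unless $\xi=0$. By \eqref{eq:spectral}, $Z_0\to2$ and $Z_0^2K/N\to4$. Now
\eqref{eq:TS} and Theorem~\ref{thm:green} give
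$4\var(|\CA_i|)=N-N/4+o(N)$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
From now on implied constants are universal, and $\pi$ denotes the uniform
measure on $V$. We write $\p_u$ and $\p_{u,v}$ for the laws of one and two
walks with the indicated starting points. A subscript $\pi$, or no subscript,
means a uniform start. The hitting times of $X_i$ are denoted by $\tau_i$. Put
\[
\eta=\frac TN,\qquad\rho(x,y)=g(x,y)+\eta ,
\]
so that $1/N\le\eta\le\rho(x,y)$ and $\rho(x,x)\ge1$. We assume that $\eta$ is
smaller than a suitable universal constant $\eta_0$. The kernels
$p^t,g,Z,k,\rho$ are symmetric and invariant under automorphisms, and the rows
of $Z$ and $k$ sum to zero. For any of these kernels, a set in the second
argument means a sum over that set. Throughout, $A$ is a set of \emph{one or
two} vertices.

\subsection{Elementary estimates}

\begin{lemma}\label{lem:mix}
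For $t\ge T$ we have $|Np^t(x,y)-1|\le4^{-\lfloor t/T\rfloor}$. Moreover,
\begin{gather}
\sum_{s\ge0}\Big(1+\frac sT\Big)\Big|p^s(x,y)-\frac1N\Big|=O(\rho(x,y)),
\qquad Z(x,y)=g(x,y)+O(\eta),\label{eq:moment}\\
\sum_y\rho(x,y)=2T+1,\qquad\sum_y\rho(x,y)^2\le4S,\label{eq:sums}\\
Z(a,A)\ge\tfrac12\rho(a,A)\ge\tfrac12\quad\text{for }a\in A.\label{eq:lower}
\end{gather}
In particular, $Z_0\ge\frac12$, $k=O(\rho)$, and \eqref{eq:TS} holds.
\end{lemma}

\begin{proof}
The matrices $M_t=p^t-1/N$ satisfy $M_{s+t}=M_sM_t=p^sM_t$. Hence
$N\max_{x,y}|M_t(x,y)|$ is submultiplicative and nonincreasing, which is the
first claim. Splitting the sums at $s=T$ gives \eqref{eq:moment}. The rows of
$g$ sum to $T+1$, so $S\ge N\eta^2$ by Cauchy--Schwarz, and \eqref{eq:sums}
follows. For \eqref{eq:lower}, use $Z(a,A)=\rho(a,A)+O(\eta)$ and
$\rho(a,A)\ge1$. Finally, \eqref{eq:moment} gives
$S=O(Z_0^2K/N+N\eta^2)$, which is \eqref{eq:TS}.
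\end{proof}

Fix $A$ and define
\[
H_u(t)=\p_u[\tau(A)\le t],\qquad\mu_u(t)=\p_u[\tau(A)=t],\qquad
\delta_u(s)=p^s(u,A)-\pi(A).
\]
Write $H,\mu$ for $H_\pi,\mu_\pi$. Note that
$\sum_{s\ge0}\delta_u(s)=Z(u,A)$. For $a\in A$ and $t\ge0$, let
\[
\beta_a(t)=\p_a[X(s)\notin A\text{ for }1\le s\le t].
\]
This is nonincreasing in $t\ge0$, with $\beta_a(0)=1$. Set $\beta_a(t)=0$ for
$t<0$.

\begin{lemma}\label{lem:exit}
The function $\beta=\beta_a$ is the same for all $a\in A$, and
\begin{equation}\label{eq:exit}
\mu(t)=\pi(A)\beta(t),\qquad H_u(t)-H(t)=\sum_{s\ge0}\delta_u(s)\beta(t-s).
\end{equation}
\end{lemma}

\begin{proof}
Decomposing according to the last visit to $A$ up to time $t$,
\[
H_u(t)=\sum_{s=0}^t\sum_{a\in A}p^s(u,a)\beta_a(t-s).
\]
If $A=\{x,y\}$, the left side is $1$ for both $u=x$ and $u=y$. Subtracting
these two identities gives
\[
\sum_{s=0}^t\big(p^s(x,x)-p^s(x,y)\big)\big(\beta_x(t-s)-\beta_y(t-s)\big)=0 .
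\]
The first factor is $1$ at $s=0$, so $\beta_x=\beta_y$ by induction on $t$.
Thus $H_u(t)=\sum_{s\geq0}p^s(u,A)\beta(t-s)$. Averaging over $u$ gives
$H(t)=\pi(A)\sum_{s\geq0}\beta(t-s)$, and both claims follow.
\end{proof}

\section{The race to one or two points}\label{sec:race}

Let
\[
W_A(u,v)=\p_{u,v}[\tau_1(A)\le\tau_2(A)],\qquad
\kappa_A=\pi(A)\sum_{t\ge0}\beta(t)^2 .
\]

\begin{proposition}\label{prop:race}
For all $u,v\in V$ and $a\in A$,
\begin{align}
W_A(u,v)&=\tfrac12+\kappa_A\big(Z(u,A)-Z(v,A)\big)
 +O\big(N^{-1}+\rho(u,A)\rho(v,A)\big),\label{eq:race}\\
W_A(u,\pi)&=\tfrac12+\kappa_AZ(u,A)+O\big(N^{-1}+\eta\rho(u,A)\big),
 \label{eq:racepi}\\
2\kappa_A&=1/Z(a,A)+O(\eta).\label{eq:kappa}
\end{align}
\end{proposition}

\begin{proof}
Expand $W_A(u,v)=\sum_tH_u(t)\mu_v(t)$ about the stationary laws:
\[
W_A(u,v)=\sum_tH\mu+\sum_t(H_u-H)\mu+\sum_tH(\mu_v-\mu)
+\sum_t(H_u-H)(\mu_v-\mu).
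\]
By symmetry, the first sum is $\frac12+\frac12\sum_t\mu(t)^2$. This is
$\frac12+O(N^{-1})$ because $\mu\le2/N$.

For the next two sums, put $\phi(s)=\sum_{t\ge0}\beta(t)\mu(t+s)$. Then
$\phi(0)=\kappa_A$. Since $\mu$ is nonincreasing and $0\le\beta\le1$,
\[
0\le\phi(s)-\phi(s+1)\le\mu(s)\le2/N ,
\]
so $|\phi(s)-\kappa_A|\le2s/N$. By \eqref{eq:exit} and \eqref{eq:moment}, the
second sum is
\[
\sum_{s\geq0}\delta_u(s)\phi(s)=\kappa_AZ(u,A)+O(\eta\rho(u,A)).
\]
After summation by parts, the third sum is likewise
\[
-\sum_t\mu(t)(H_v-H)(t-1)=-\sum_{s\geq0}\delta_v(s)\phi(s+1)
=-\kappa_AZ(v,A)+O(\eta\rho(v,A)).
\]
The function $\beta$ is bounded by $1$ and has total variation at most $2$ on
$\Z$. So \eqref{eq:exit} also gives
\[
\sup_t|H_u(t)-H(t)|\le\sum_s|\delta_u(s)|,\qquad
\sum_t|\mu_v(t)-\mu(t)|\le2\sum_s|\delta_v(s)| .
\]
Hence the fourth sum is $O(\rho(u,A)\rho(v,A))$. As $\eta\le\rho$, this proves
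\eqref{eq:race}.

Averaging over $v$ and using \eqref{eq:sums} gives \eqref{eq:racepi}. At $u=a$
the left side of \eqref{eq:racepi} is $1$, so
$2\kappa_AZ(a,A)=1+O(\eta\rho(a,A))$. Dividing by $Z(a,A)$ and using
\eqref{eq:lower} gives \eqref{eq:kappa}.
\end{proof}

The variance involves two special cases. Let $s_y=\sgn(\tau_2(y)-\tau_1(y))$,
with $\sgn0=0$. For $x,y,v\in V$, not necessarily distinct, define
\[
w_y(x,v)=\E_{x,v}[s_y],\qquad
q_{xy}(v)=2\,\p_{\pi,v}\big[\tau_1(\{x,y\})<\tau_2(\{x,y\})\big].
\]

\begin{corollary}\label{cor:race}
For all $x,y,v$,
\begin{align}
w_y(x,v)&=k(x,y)-k(y,v)+O\big(N^{-1}+\rho(x,y)\rho(y,v)\big),\label{eq:w}\\
1-q_{xy}(v)&=k(x,v)+k(y,v)
 +O\big(N^{-1}+\rho(x,y)[\rho(x,v)+\rho(y,v)]\big),\label{eq:q}\\
2\kappa_{\{x,y\}}&=1/Z_0+O(\rho(x,y)).\label{eq:kappa2}
\end{align}
\end{corollary}

\begin{proof}
We have $w_y(x,v)=W_{\{y\}}(x,v)-W_{\{y\}}(v,x)$, so \eqref{eq:w} follows from
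\eqref{eq:race} and \eqref{eq:kappa}. Let $A=\{x,y\}$. Both $Z(x,A)$ and $Z_0$
are at least $\frac12$, and they differ by $O(\rho(x,y))$. So \eqref{eq:kappa}
gives \eqref{eq:kappa2}. Since $1-q_{xy}(v)=2W_A(v,\pi)-1$, we obtain
\eqref{eq:q} from \eqref{eq:racepi} and \eqref{eq:kappa2}. When $x=y$ this
produces only one copy of $k(x,v)$, but the second is absorbed by the error
because $\rho(x,x)\ge1$.
\end{proof}

\section{The variance}\label{sec:var}

\subsection{Symmetrization}

\begin{lemma}\label{lem:identity}
Let $R$ be the expected number of vertices colored by a coin toss. Then
$0\le R\le1$ and
\begin{equation}\label{eq:identity}
4\var(|\CA_i|)=\frac1N\sum_{x,y,v}\big(q_{xy}(v)-1\big)w_y(x,v)
-\frac1N\sum_{x\ne y}\kappa_{\{x,y\}}+R .
\end{equation}
\end{lemma}

\begin{proof}
The centered variable $2|\CA_1|-N$ is $\sum_xs_x$ plus an independent fair
sign for each tie. Hence
\[
4\var(|\CA_i|)=\sum_{x,y}\E[s_xs_y]+R,\qquad
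R\le\sum_x\p[X_2(\tau_1(x))=x]=1 .
\]
Fix $x\ne y$, and let $A=\{x,y\}$ and $\sigma=\min(\tau_1(A),\tau_2(A))$. For
$a\in A$ and $v\in V$, reversing time gives
\[
\p[\tau(A)=t,\,X(t)=a]=\frac{\beta(t)}N=\frac{\mu(t)}2,\qquad
\p[\tau(A)>t,\,X(t)=v]=\frac{\p_v[\tau(A)>t]}N .
\]
We multiply these probabilities and sum over $t$. The pair
$(X_1(\sigma),X_2(\sigma))$ then has the following law.
\begin{itemize}
\item For $a\in A$ and $v\notin A$, each of $(a,v)$ and $(v,a)$ has
probability $q_{xy}(v)/(4N)$.
\item Each of the four points of $A\times A$ has probability
$N^{-2}\sum_t\beta(t)^2=\kappa_A/(2N)$.
\end{itemize}
By the strong Markov property, the conditional mean of $s_xs_y$ is $w_y(x,v)$
at $(x,v)$ and $(v,x)$, and it is $w_x(y,v)$ at $(y,v)$ and $(v,y)$. It is
$-1$ at $(x,y)$ and $(y,x)$, and $0$ at $(x,x)$ and $(y,y)$. Since $q_{xy}$
vanishes on $A$,
\[
\E[s_xs_y]=\frac1{2N}\sum_vq_{xy}(v)\big(w_y(x,v)+w_x(y,v)\big)
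-\frac{\kappa_A}N .
\]
For $x=y$ the same formula holds without its last term. Indeed,
$w_x(x,v)=1$ for $v\ne x$, so both sides equal $2\p[\tau_1(x)<\tau_2(x)]$. Now
sum over $x,y$, using $q_{xy}=q_{yx}$. We may replace $q_{xy}(v)$ by
$q_{xy}(v)-1$ because $w_y(x,v)=-w_y(v,x)$, and so $\sum_{x,v}w_y(x,v)=0$.
\end{proof}

\subsection{Evaluating the sum}

\begin{proof}[Proof of Theorem~\ref{thm:green}]
Abbreviate $\rho_1=\rho(x,y)$, $\rho_2=\rho(x,v)$ and $\rho_3=\rho(y,v)$. We
have $w_y(x,v)=O(\rho_1+\rho_3)$: use \eqref{eq:w} if $\rho_1\le1$, and
$|w_y|\le1$ otherwise. Multiplying \eqref{eq:w} and \eqref{eq:q} therefore
gives
\begin{align*}
\big(q_{xy}(v)-1\big)w_y(x,v)
&=\big(k(x,v)+k(y,v)\big)\big(k(y,v)-k(x,y)\big)\\
&\quad+O\Big(\rho_1(\rho_2+\rho_3)(\rho_1+\rho_3)
 +\frac{\rho_1+\rho_2+\rho_3}N\Big).
\end{align*}
Sum over $x,y,v$. The rows of $k$ sum to zero, so three of the four products
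in the main term disappear. The remaining one, $k(y,v)^2$, contributes $NK$.

Since $\rho_1\rho_2\rho_3\le\rho_2(\rho_1^2+\rho_3^2)$, the cubic error is
$O(\sum_{j\ne l}\rho_j^2\rho_l)$. In each such term, sum first over the vertex
that does not occur in $\rho_j$. By \eqref{eq:sums}, the total is $O(NTS)$.
The linear error sums to $O(NT)$. Thus the first term on the right of
\eqref{eq:identity} is $K+O(TS)$, as $S\ge1$. By \eqref{eq:kappa2} and
\eqref{eq:sums}, the second term is $-N/(2Z_0)+O(T)$.
\end{proof}

\subsection{From Green's functions to hitting probabilities}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $A=\{y\}$ and $L=\lfloor cT\rfloor\ge2T$. Then $f_c(x,y)=H_x(L)$. By
transitivity, $\bar f_c=N^{-2}\sum_{x,y}f_c(x,y)=H(L)$, which is $O(c\eta)$.
So \eqref{eq:exit} gives $f_c(x,y)-\bar f_c=O(\rho(x,y))$ and
\[
f_c(x,y)-\bar f_c-\beta(L)Z(x,y)
=\sum_{s\ge0}\delta_x(s)\big(\beta(L-s)-\beta(L)\big).
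\]
For $s\le L/2$, a union bound and Lemma~\ref{lem:mix} show that
\[
0\le\beta(L-s)-\beta(L)\le\sum_{L-s<t\le L}p^t(y,y)\le2s/N .
\]
The same lemma gives $\sum_{s>L/2}|\delta_x(s)|=O(2^{-c}\eta)$. Therefore
\[
f_c(x,y)-\bar f_c=\beta(L)Z(x,y)+O\big(\eta\rho(x,y)+2^{-c}\eta\big).
\]
Setting $x=y$ and using \eqref{eq:lower}, we find
$\beta(L)=1/Z_0+O(c\eta)$. So $f_c(x,y)-\bar f_c$ and $k(x,y)$ are both
$O(\rho(x,y))$, and they differ by $O(c\eta\rho(x,y)+2^{-c}\eta)$. By
\eqref{eq:sums},
\[
F_{n,c}=K+O(cTS+2^{-c}T^2).
\]
Also $N/Z_0=N/g(o,o)+O(T)$ by \eqref{eq:moment}. Theorem~\ref{thm:green} now
yields \eqref{eq:main} with an additional error $O(cTS)$.

It remains to check that $S=o(T)$, for then $cTS\le2^{-c}T^2$ when $n$ is
large. By part (3) of Assumption~\ref{ass}, a walk at $o$ has probability at
least $(1-r_0)/2$ of stepping away and then avoiding $o$ for $T$ steps. Hence
$g(o,o)\le2/(1-r_0)$. Parts (1) and (2) then give
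$S=O_{r_0}(1)+o(T/\log N)=o(T)$.
\end{proof}

\section{Further questions}\label{sec:questions}

(1) The proof of Theorem~\ref{thm:green} applies without change to any holding
probability $1-\lambda\in(0,1)$. The quantity $K$ does not depend on
$\lambda$, while $N/(2Z_0)$ is proportional to $\lambda$. This suggests that
\eqref{eq:printed} is the correct formula in continuous time, where the walks
never jump together. We have treated only discrete time.

(2) On $\Z_n^2$ the mixing time is comparable to $N$, and
Theorem~\ref{thm:green} gives no information. There $K$ has order
$n^4/(\log n)^2$. Is it still true that $4\var(|\CA_i|)\sim K$?

(3) Miller~\cite{Miller} conjectures that $|\CA_i|$ is asymptotically normal
under Assumption~\ref{ass}. Can identities like \eqref{eq:identity} be used to
control higher moments?

\end{document}
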